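\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}

\begin{document}

\title{Two-sided bounds in the Ergodic Theorem for one-dimensional diffusions and tails of hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be any positive recurrent diffusion on the line, with initial distribution $\nu$, invariant probability $\mu$ and occupation measure $\mu_t$. We give a function $\Psi_\nu$ such that, for all $t>0$ and $0<\eps\le1$,
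$$\P_\nu\big(\|\mu_t-\mu\|>C\eps\big)\le C\,\Psi_\nu(t,\eps),\qquad \P_\nu\big(\|\mu_t-\mu\|>c\,\eps\big)\ge c\,\Psi_\nu(t,\eps).$$
Here $\|\cdot\|$ is the total variation norm and $c,C$ are numerical constants. Apart from one term describing the initial delay, $\Psi_\nu$ is explicit in the scale function and the speed measure. No moment, mixing or spectral gap condition is needed. We also treat a single bounded function and functions with compact support.

The proof rests on a two-sided estimate for the tail of the length of an excursion, obtained from Kac's formula. As a consequence we find a necessary and sufficient condition on the coefficients for the deviation probabilities to be $O(t^{1-p})$.
\end{abstract}

{\it MSC 2020}: 60F10, 60J55, 60J60, 60E15.

\section{Introduction}

Let $X$ be a positive recurrent solution of
\begin{equation}\label{sde}
dX_t=\beta(X_t)\,dt+\sigma(X_t)\,dW_t
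\end{equation}
on the real line, let $\mu$ be its invariant probability, and put $\mu_t(f)=\frac1t\int_0^tf(X_s)\,ds$. For every initial distribution $\nu$, every $f\in L^1(\mu)$ and every $\eps>0$, the Ergodic Theorem gives
\begin{equation}\label{erg}
\P_\nu\big(|\mu_t(f)-\mu(f)|>\eps\big)\longrightarrow0\qquad(t\to\infty).
\end{equation}
Our aim is to determine how large this probability can be at a finite time, for each given diffusion.

L\"ocherbach, Loukianova and Loukianov \cite[Theorem 3.2]{LLL} proved the following. Suppose that the length of a regeneration cycle has a moment of order $p>1$ and that the first regeneration time has a moment of order $p/2$. Then, for $t\ge1$ and $\eps<\|f\|_\infty$,
\begin{equation}\label{old}
\P_\nu\big(|\mu_t(f)-\mu(f)|>\eps\big)\le K\,\eps^{-p}\,t^{-\alpha/2}\,\|f\|_\infty^p,
\end{equation}
with $\alpha=p$ for $p\ge2$ and $\alpha=p-1$ for $p<2$. They also obtained a version for compactly supported $f$, with $\mu(|f|)$ in place of $\|f\|_\infty$.

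In this paper we replace \eqref{old} by a two-sided estimate which needs no assumption beyond positive recurrence. Let $T_a$ be the hitting time of the median $a$ of $\mu$, and write
$$\|\mu_t-\mu\|=\sup_{\|f\|_\infty\le1}|\mu_t(f)-\mu(f)|.$$
In Section 2 we define three functions $\delta$, $v$ and $Q$ directly from the scale function and the speed measure. Theorem \ref{main} says that $\|\mu_t-\mu\|$ is at least of order $\delta(t)$ with probability bounded below, and that for $\delta(t)\le\eps\le1$
\begin{equation}\label{new}
\P_\nu\big(\|\mu_t-\mu\|>\eps\big)\ \approx\ 1\wedge\Big\{\exp\Big(-\frac{t\eps^2}{v(t\eps)}\Big)+t\,Q(t\eps)+\P_\nu(T_a>t\eps)\Big\}.
\end{equation}
The sign $\approx$ means that both inequalities hold after multiplying the probability, and the level $\eps$ on the left, by numerical constants. The three terms account for Gaussian fluctuations, one long excursion, and a late arrival at $a$. Once $\eps$ exceeds a numerical multiple of $\delta(t)$, the lower bound is already attained by the single function $\mathrm{sgn}(\cdot-a)$. In that range the supremum over all bounded $f$ therefore costs nothing.

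Let us recall earlier work. Exponential bounds for \eqref{erg} under a spectral gap or other functional inequalities are due to Wu \cite{Wu}, Lezaud \cite{Lez}, Cattiaux and Guillin \cite{CG} and Gao, Guillin and Wu \cite{GGW}; see Zhu \cite{Zhu} for a recent extension. For Markov chains, regeneration was used by Bertail and Cl\'emen\c{c}on \cite{BC} and, for suprema over classes of functions, by Adamczak \cite{Ada}.

In the polynomial case, L\"ocherbach and Loukianova \cite{LL} improved the right side of \eqref{old} to $Kt^{1-p}(\|f\|_\infty/\eps)^{2(p-1)}$ for $p\ge2$, for general Harris processes. The closest result we know is that of Dedecker, Gou\"ezel and Merlev\`ede \cite[Theorem 1.4]{DGM}, which refines an inequality of Rio \cite{Rio}. For one bounded function of a stationary chain mixing at rate $n^{1-p}$, they obtain the bound $K(n^{1-p}\eps^{-p}+e^{-n\eps^2/K})$ if $p>2$, and $Kn^{1-p}\eps^{-p}$ if $p<2$. They show on three examples that the polynomial term cannot be improved.

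For one-dimensional diffusions, van der Vaart and van Zanten \cite{VZ} characterized the classes of functions satisfying a uniform central limit theorem. Aeckerle-Willems and Strauch \cite{AS} proved uniform concentration inequalities for local time in the exponentially ergodic case. Hitting times are related to the spectral gap in \cite{LLS} and to Nash inequalities in \cite{LLL2}.

For a fixed $f$, a stationary start and polynomial tails, our upper bound has the same form as that of \cite{DGM}, and we do not claim that case as new. What \eqref{new} adds is a matching lower bound for \emph{every} diffusion and every initial law, the supremum over $f$ inside the probability, and constants that do not depend on the model. Polynomial, subexponential, exponential and irregular tails are all covered by the same formula. On the other hand, our method is confined to dimension one, and we make no attempt to optimize the constants.

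The shape of \eqref{new} comes from the theory of independent sums; see Nagaev \cite{Nag}, and \cite{HMO} for two-sided moment estimates of this type. The function $\delta$ is the analogue of the quantity used in \cite{BK} for i.i.d.\ discrete samples. Other borrowed tools are credited where they appear.

Section 2 contains the notation and auxiliary results. The deviation inequalities are proved in Section 3. They use a two-sided estimate for the length of an excursion, which is established independently in Section 4. Section 5 deals with polynomial rates and gives conditions on the coefficients.

\section{Notation, assumptions and auxiliary results}

Put
$$s(z)=\exp\Big(-2\int_0^z\frac{\beta}{\sigma^2}\Big),\qquad m=\frac2{\sigma^2s},\qquad S(z)=\int_0^zs,\qquad M=\int_\R m .$$
The following standing assumption is that of \cite{LLL}.

\begin{ass}\label{A}
The coefficients $\beta,\sigma$ are locally Lipschitz with at most linear growth, and $\sigma^2>0$. The process is positive recurrent, that is, $S(\pm\infty)=\pm\infty$ and $M<\infty$.
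\end{ass}

Then $\mu(dz)=m(z)dz/M$. Let $a$ be the median of $\mu$ and put $\Sigma=M\,(S-S(a))$. For $r>0$ define
\begin{align*}
\bar\mu(r)&=\mu(|\Sigma|>r), & V(r)&=\int_{\{|\Sigma|\le r\}}|\Sigma|\,d\mu,\\
b(r)&=r\,\mu(r/2<|\Sigma|\le r), & U(r)&=\int_0^r\mu(y<|\Sigma|\le r)^2\,dy ,
\end{align*}
and $B(r)=\sup_{r'\le r}b(r')$. The functions $V,U,B$ are continuous, nondecreasing and vanish at $0$. We extend them to $r=\infty$ by monotonicity. For $x>0$ let
\begin{equation}\label{vQ}
\begin{gathered}
\rho(x)=\sup\{r:V(r)\le x\}\in(0,\infty],\\
v(x)=U(\rho(x)),\qquad Q(x)=\frac1{\rho(x)}+\sup_{r>0}\frac{e^{-x/b(r)}}r .
\end{gathered}
\end{equation}
Since $U\le V$ and $0<b(r)\le r$, both $v(x)$ and $Q(x)$ are positive and finite. We also need two thresholds, which tend to $0$ as $t\to\infty$:
$$\delta(t)=\int1\wedge\sqrt{|\Sigma|/t}\;d\mu,\qquad \gamma(t)=\Big(\frac1t\int_0^t\bar\mu(y)^2dy\Big)^{1/2}.$$
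Finally, set
$$\Phi(t,\eps)=\exp\Big(-\frac{t\eps^2}{v(t\eps)}\Big)+t\,Q(t\eps),\qquad \Phi_\nu(t,\eps)=1\wedge\big\{\Phi(t,\eps)+\P_\nu(T_a>t\eps)\big\}.$$
The letter $c$ denotes positive numerical constants, which may change from line to line.

All proofs up to the end of Section 4 are written for $Y=\Sigma(X)$. Measures and functions are transported by $\Sigma$ and keep their names. Thus the median becomes $0$, $\mu$ has a continuous positive density $\mu'$, and $Y$ is a local martingale with $d\langle Y\rangle_t=2\,dt/\mu'(Y_t)$.

\begin{lem}\label{elem}
For all $x,t,r>0$ and $0<y<r$:
\begin{enumerate}
\item[(i)] $y\,\mu(y<|\Sigma|\le r)\le2B(r)$;
\item[(ii)] $e^{-x/B(r)}\le r\,Q(x)$;
\item[(iii)] $v(x)\le U(r)+2x\min\{\bar\mu(r),x/r\}$;
\item[(iv)] $\bar\mu(t)\le\gamma(t)\le\delta(t)$ and $U(t)\le t\gamma(t)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $I\ge0$ with $2^{-I-1}r\le y<2^{-I}r$. The mass in question is at most $\sum_{i=0}^I2^iB(r)/r\le2B(r)/y$.

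(ii) We have $B(r)=b(r')$ for some $r'\le r$, and $e^{-x/b(r')}\le r'Q(x)$.

(iii) This is clear if $r\ge\rho(x)$. Otherwise use $U(r)=\iint_{[-r,r]^2}|y|\wedge|z|\,\mu(dy)\mu(dz)$, which gives
$$v(x)-U(r)\le2V(\rho(x))\,\mu(r<|\Sigma|\le\rho(x)).$$
Here $V(\rho(x))\le x$, and the last mass is at most $\bar\mu(r)$ and at most $V(\rho(x))/r$.

(iv) We have
$$t\gamma(t)^2=\iint|y|\wedge|z|\wedge t\;\mu(dy)\mu(dz)\le\Big(\int\sqrt{|y|\wedge t}\,\mu(dy)\Big)^2=t\delta(t)^2.$$
The other two inequalities are immediate.
\end{proof}

Let $\ell_t(y)$ be one half of the semimartingale local time of $Y$ at $y$. Then $t\mu_t(f)=\int f\ell_t\,d\mu$. In particular, writing $\|\cdot\|_1$ for the norm of $L^1(\mu)$,
\begin{equation}\label{lip}
t\,\|\mu_t-\mu\|=\|\ell_t-t\|_1,\qquad \|\ell_t-\ell_{t'}\|_1=|t-t'| .
\end{equation}
Let $(\tau_u)$ be the inverse of $t\mapsto\ell_t(0)$. We use the following classical facts. They pass from Brownian motion to $Y$ by time change; see \cite[Chapters XI and XII]{RY} and \cite{PY}. They hold equally with $0$ replaced by any other point.

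\begin{itemize}
\item[(F1)] Under $\P_0$ the excursions $e$ away from $0$, indexed by $\ell(0)$, form a Poisson point process. Its characteristic measure $n$ is invariant under time reversal, and is strongly Markov with the transitions of $Y$ killed at $0$. The excursions reaching $y\ne0$ have measure $1/|y|$. If $\zeta$ is the length of $e$, then $n\big(\int_0^\zeta f(e_s)ds\big)=\mu(f)$.
\item[(F2)] (Ray--Knight.) Under $\P_0$, each of the processes $y\mapsto\ell_{\tau_u}(\pm y)$, $y\ge0$, is a continuous nonnegative martingale starting from $u$, with bracket $2\int_0^y\ell_{\tau_u}(\pm z)dz$. Under $\P_z$, $z>0$, the process $(2\ell_{T_0}(y))_{0\le y\le z}$ is the squared norm of a planar Brownian motion starting from the origin.
\end{itemize}

For a Borel set $J$ write $\zeta_J=\int_0^\zeta\1_J(e_s)ds$ and $T^J=\int_0^{T_0}\1_J(Y_s)ds$. Let
$$G_Jh(y)=\int_Jg(y,z)h(z)\mu(dz),\qquad g(y,z)=(|y|\wedge|z|)\1_{\{yz>0\}} .$$
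Kac's moment formula \cite{FP} gives, for $j\ge1$,
\begin{equation}\label{kac}
\E_y(T^J)^j=j!\,G_J^j1(y),\qquad n(\zeta_J^j)=j!\int_JG_J^{j-1}1\,d\mu .
\end{equation}
The second identity follows from the first, (F1) and $\zeta_J^j=j\int_0^\zeta\1_J(e_s)\big(\int_s^\zeta\1_J(e_{s'})ds'\big)^{j-1}ds$.

\begin{lem}\label{mom}
Let $0<r\le\infty$ with $V(r)<\infty$, and let $J$ be $[-r,r]$, $(0,r]$ or $[-r,0)$. Then
$$n(\zeta_J^2)\le2U(r),\qquad n(\zeta_J^j)\le\frac{j!}2\,\big(8B(r)\big)^{j-2}\,n(\zeta_J^2)\quad(j\ge2).$$
\end{lem}

\begin{proof}
The first bound follows from \eqref{kac}. The operator $G_J$ is symmetric and positive semidefinite on $L^2(J,\mu)$, since $g$ is the covariance of two-sided Brownian motion. By \eqref{kac} it is enough to show $\|G_J\|\le8B(r)$. This is Muckenhoupt's form of Hardy's inequality \cite{Muc}, and we recall the argument. By Lemma \ref{elem}(i) and an integration by parts, $\int_{(z,r]}\sqrt{z'}\,\mu(dz')\le4B(r)/\sqrt z$. Integrating in $z$ over $(0,y)$, and arguing likewise for $y<0$, we get $G_J\sqrt{|\cdot|}\le8B(r)\sqrt{|\cdot|}$ on $J$. Schur's test concludes the proof.
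\end{proof}

Under $\P_0$ and for bounded $f$, the process $Z_u(f)=\int f\,(\ell_{\tau_u}-u)\,d\mu$ is a centered L\'evy process with jumps $\int_0^\zeta f(e_s)ds$. Note that $Z_u(1)=\tau_u-u$. By \eqref{lip},
\begin{equation}\label{transfer}
t\,|\mu_t(f)-\mu(f)|\le|Z_t(f)|+\|f\|_\infty|Z_t(1)|,\qquad t\,\|\mu_t-\mu\|\le2\,\|\ell_{\tau_t}-t\|_1 .
\end{equation}

\begin{lem}\label{mean}
For $0<u\le t$ and $\|f\|_\infty\le1$,
$$\E_0|Z_u(f)|\le4t\gamma(t),\qquad \E_0\|\ell_{\tau_u}-u\|_1\le2t\delta(t).$$
\end{lem}

\begin{proof}
Let $J=[-t,t]$. The variance of $Z_u(f\1_J)$ is at most $u\,n(\zeta_J^2)\le2t^2\gamma(t)^2$, and $\E_0|Z_u(f\1_{J^c})|\le2t\bar\mu(t)\le2t\gamma(t)$. This gives the first bound. By (F2), $\ell_{\tau_u}(y)$ has mean $u$ and variance $2u|y|$. Hence $\E_0|\ell_{\tau_u}(y)-u|\le\min(2u,\sqrt{2u|y|})$, and we integrate in $y$.
\end{proof}

\section{The deviation inequalities}

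Put $q(x)=n(\zeta>x)$. Theorem \ref{tail} below, whose proof uses only Section 2, states that
\begin{equation}\label{qQ}
q(36x)\le34\,Q(x),\qquad q(x/8)\ge\tfrac12e^{-16}\,Q(x)\qquad(x>0).
\end{equation}
We first bound the deviations at time $\tau_u$, then pass to a fixed time, and finally prove the lower bounds.

\subsection{Deviations at the inverse local time}

In this subsection $\|\cdot\|_*$ is one of two seminorms: either $\|h\|_*=\|h\|_1$, in which case we put $\kappa=\delta$, or $\|h\|_*=|\mu(fh)|$ for a fixed $f$ with $\|f\|_\infty\le1$, in which case we put $\kappa=\gamma$. Let $\varphi(z)=e^z-1-z$. The next lemma is the L\'evy process form of a martingale argument of Yurinskii \cite{Yur}; see also \cite{PS}.

\begin{lem}\label{yur}
Let $F=\|(\ell_{\tau_u}-u)\1_J\|_*$ and $\lambda>0$. Then
$$\E_0e^{\lambda(F-\E_0F)}\le\exp\big\{u\,n(\varphi(\lambda\zeta_J))\big\}.$$
\end{lem}

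\begin{proof}
We may assume that $\psi=n(e^{\lambda\zeta_J}-1)$ is finite. Cut $[0,u]$ into $N$ intervals of length $h=u/N$. Then $\ell_{\tau_u}\1_J$ is a sum of $N$ i.i.d.\ increments. Their $L^1$ norms $\xi_i$ satisfy $\E\xi_i=h\mu(J)$ and $\E e^{\lambda\xi_i}=e^{h\psi}$. Deleting the $i$th increment changes $F$ by at most $\xi_i$. So the Doob martingale differences $d_i$ of $F$ satisfy $|d_i|\le\xi_i+\E\xi_i$. The conditional expectation of $e^{\lambda d_i}$ given the previous increments is therefore at most
$$1+\E\varphi\big(\lambda(\xi_i+\E\xi_i)\big)=e^{h(\psi+\lambda\mu(J))}-2\lambda h\mu(J)=1+h\,n(\varphi(\lambda\zeta_J))+O(h^2).$$
Take the $N$th power and let $N\to\infty$.
\end{proof}

\begin{prop}\label{inv}
If $\eps\ge\kappa(t)$ and $0<u\le t$, then
$$\P_0\big(\|\ell_{\tau_u}-u\|_*>75\,t\eps\big)\le37\,\Phi(t,\eps).$$
\end{prop}

\begin{proof}
Put $x=t\eps$ and $\pi=tQ(x)$. We may assume $\pi<1$. Let $k=\log(1/\pi)$ and
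$$r=\sup\{r'\le\rho(x):B(r')\le2x/k\}\in(0,\infty].$$
We claim that
\begin{equation}\label{sqrt}
t/r\le\sqrt\pi .
\end{equation}
If $r=\rho(x)$, then $t/r\le\pi$ by \eqref{vQ}. Otherwise $B(r)=2x/k$, and Lemma \ref{elem}(ii) reads $\sqrt\pi\le r\pi/t$. This proves the claim. In particular $r>t$.

Let $J=[-r,r]$ and let $F$ be as in Lemma \ref{yur}. Summing over the excursions completed by time $\tau_u$, we have
$$\|\ell_{\tau_u}-u\|_*\le F+u\bar\mu(r)+\sum_e\zeta_{J^c}(e).$$
The middle term is at most $t\gamma(t)\le x$.

Consider the last term. The number of excursions leaving $J$ is Poisson, with mean at most $2\sqrt\pi$ by \eqref{sqrt}. It exceeds $1$ with probability at most $2\pi$. By \eqref{qQ}, some excursion is longer than $36x$ with probability at most $34\pi$. So the last term is at most $36x$ outside an event of probability at most $36\pi$.

It remains to treat $F$. Lemma \ref{mean} gives $\E_0F\le4x$. Take
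$$\lambda=\min\Big\{\frac k{32x},\ \frac x{t\,v(x)}\Big\}.$$
Then $8\lambda B(r)\le1/2$ and $U(r)\le v(x)$, so Lemma \ref{mom} gives
$$u\,n(\varphi(\lambda\zeta_J))\le2\lambda^2t\,v(x)\le2\lambda x.$$
By Lemma \ref{yur},
$$\P_0(F>38x)\le e^{-32\lambda x}\le e^{-k}+e^{-x^2/(tv(x))}=\Phi(t,\eps).$$
Adding the three estimates proves the proposition.
\end{proof}

\subsection{Rate of convergence in the Ergodic Theorem}

Let $\Psi_\nu(t,\eps)=\Phi_\nu(t,\eps)$ if $\eps\ge\delta(t)$, and $\Psi_\nu(t,\eps)=1$ otherwise. Put $f_0=\mathrm{sgn}(\cdot-a)$, so that $\mu(f_0)=0$.

\begin{theo}\label{main}
There are numerical constants $c_0>0$ and $C_0\ge1$ such that the following holds for every diffusion satisfying Assumption \ref{A}, every initial distribution $\nu$, every $t>0$ and every $0<\eps\le1$.
\begin{enumerate}
\item In total variation,
\begin{align}
\P_\nu\big(\|\mu_t-\mu\|>152\,\eps\big)&\le74\,\Psi_\nu(t,\eps),\label{TVup}\\
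\P_\nu\big(\|\mu_t-\mu\|>c_0\,\eps\big)&\ge c_0\,\Psi_\nu(t,\eps).\label{TVlow}
\end{align}
\item If $\eps\ge\gamma(t)$, then for every measurable $f$ with $\|f\|_\infty\le1$,
\begin{equation}\label{fup}
\P_\nu\big(|\mu_t(f)-\mu(f)|>152\,\eps\big)\le74\,\Phi_\nu(t,\eps).
\end{equation}
If $\eps\ge C_0\gamma(t)$, then
\begin{equation}\label{flow}
\P_\nu\big(|\mu_t(f_0)-\mu(f_0)|>c_0\,\eps\big)\ge c_0\,\Phi_\nu(t,\eps).
\end{equation}
\end{enumerate}
\end{theo}

\begin{rem}
By \eqref{hit} below, $\P_\nu(T_a>36x)\le34\,\nu(|\Sigma|)\,Q(x)$. Hence for $t\ge\nu(|\Sigma|)$ the term $\P_\nu(T_a>t\eps)$ can be dropped from \eqref{TVup} and \eqref{fup}, at the price of other numerical constants. This applies to every fixed starting point $z$ once $t\ge|\Sigma(z)|$.
\end{rem}

\begin{proof}[Proof of \eqref{TVup} and \eqref{fup}]
Put $\ell'_t=\ell_{T_0+t}-\ell_{T_0}$. This process has the law of $\ell$ under $\P_0$ and is independent of the past at $T_0$. By \eqref{lip},
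\begin{equation}\label{delay}
\|\ell_t-\ell'_t\|_1\le2T_0 .
\end{equation}
Let $\eps\ge\kappa(t)$. By \eqref{transfer} and Proposition \ref{inv}, applied to $\|\cdot\|_*$ and to the function $f=1$, we have $\|\ell'_t-t\|_*\le150\,t\eps$ outside an event of probability at most $74\,\Phi(t,\eps)$. If moreover $T_0\le t\eps$, then $\|\ell_t-t\|_*\le152\,t\eps$. For $\eps<\delta(t)$, \eqref{TVup} is trivial.
\end{proof}

The lower bounds are proved in Section \ref{seclow}. We turn to compactly supported functions, for which the natural norm is $\mu(|f|)$. Let $\mathcal F_R$ be the set of measurable functions $f$, not necessarily bounded, which vanish outside $\{|\Sigma|\le R\}$ and satisfy $\mu(|f|)\le1$.

\begin{theo}\label{compact}
Under Assumption \ref{A}, for all $\nu$, all $R,t>0$ and $\gamma(t)\le\eps\le1/157$,
$$\P_\nu\Big(\sup_{f\in\mathcal F_R}|\mu_t(f)-\mu(f)|>157\,\eps\Big)\le111\,\Phi_\nu(t,\eps)+12\,e^{-t\eps^2/R}.$$
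\end{theo}

\begin{proof}
The supremum is at most $t^{-1}\sup_{|y|\le R}|\ell_t(y)-t|$. Put $x=t\eps$ and $u_\pm=t\pm151x$. Let $\ell'$ be as above and let $\tau'$ be the inverse of $\ell'(0)$. Consider the events
\begin{gather*}
E_1=\{T_0\le x,\ |\tau'_{u_\pm}-u_\pm|\le150x\},\\
E_2=\Big\{\sup_{|y|\le R}|\ell'_{\tau'_{u_\pm}}(y)-u_\pm|\le4x\Big\},\qquad E_3=\Big\{\sup_{|y|\le R}\ell_{T_0}(y)\le2x\Big\},
\end{gather*}
where both signs are required. On $E_1$ we have $\tau'_{u_-}\le t-T_0\le\tau'_{u_+}$, hence $\ell'_{\tau'_{u_-}}\le\ell_t\le\ell_{T_0}+\ell'_{\tau'_{u_+}}$. On $E_1\cap E_2\cap E_3$ we therefore have $|\ell_t(y)-t|\le157x$ for all $|y|\le R$.

Apply Proposition \ref{inv} with $f=1$ to $[0,u_-]$ and to the two halves of $[0,u_+]$. This gives $\P_\nu(E_1^c)\le111\,\Phi_\nu(t,\eps)$.

The event $E_2$ involves four martingales as in (F2). Stop each one when it has moved by $4x$. Until then it is at most $2t$, so its bracket at $R$ is at most $4Rt$. The exponential martingale inequality gives $\P_\nu(E_2^c)\le8e^{-2x^2/(Rt)}$.

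For $E_3$, suppose that $Y_0=z>0$; the case $z<0$ is symmetric. Starting from $z\vee R$ instead can only increase $\ell_{T_0}$ stochastically. By (F2) and the reflection principle, $\P_\nu(E_3^c)\le4e^{-x/R}\le4e^{-t\eps^2/R}$.
\end{proof}

\subsection{Lower bounds}\label{seclow}

\begin{proof}[Proof of \eqref{flow}]
Put $x=t\eps\le t$, $\eta=t\gamma(t)$ and $A_s=\int_0^s\mathrm{sgn}(Y_{s'})ds'$. Let $h=c_2x$, where the numerical constant $c_2\le1/24$ is fixed in Step 3, and let $C_0=128/c_2$. Then
$$128\,\eta\le h\le t/24,\qquad u:=t-2h\in[t/2,t].$$

\emph{Step 1. Reduction to a L\'evy process.} We show that for every Borel set $J$ contained in one of the two open half-lines,
\begin{equation}\label{red}
\P_0(|A_t|\ge h)\ge\tfrac14\,\P_0\big(Z_u(\1_J)\ge2h\big).
\end{equation}
By symmetry assume $J\subset(0,\infty)$, and consider the events
$$\{Z_u(\1_J)\ge2h\},\qquad\{Z_u(\1_{(0,\infty)\setminus J})\ge-h/2\},\qquad\{Z_u(\1_{(-\infty,0)})\le h/2\}.$$
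By Lemma \ref{mean} and Markov's inequality, each of the last two has probability at least $1/2$. The first two are increasing events of the Poisson process of positive excursions. They are thus positively correlated, by the Harris--FKG inequality \cite[Theorem 20.4]{LP}. The third depends only on the negative excursions. So all three occur with probability at least the right side of \eqref{red}.

Each half-line has $\mu$-mass $1/2$. When the three events occur, the path up to $\tau_u$ therefore spends at least $(t+h)/2$ above $0$ and at most $(t-h)/2$ below $0$. If $\tau_u\le t$, the first fact gives $A_t\ge h$. If $\tau_u>t$, the second does.

\emph{Step 2. One long excursion.} Write $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ is the time spent in $[-t,t]$. Then $\zeta(\zeta\wedge3h)\le4\zeta_1^2+6h\zeta_2$. By Lemmas \ref{elem}(iv) and \ref{mom},
\begin{equation}\label{small}
t\,n\big(\zeta(\zeta\wedge3h)\big)\le8\eta^2+6h\eta\le h^2/16 .
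\end{equation}
Let $J$ be a half-line with $n(\zeta_J>3h)\ge q(3h)/2$. Decompose $Z_u(\1_J)$ into the sum of its jumps larger than $3h$, minus their compensator, plus the independent compensated sum of the other jumps. By \eqref{small}, the compensator is at most $h/48$ and the last part has variance at most $h^2/16$. By Chebyshev's inequality, that part is at least $-h/2$ with probability at least $1/2$. Hence
$$\P_0\big(Z_u(\1_J)\ge2h\big)\ge\tfrac12\big(1-e^{-uq(3h)/2}\big).$$
Since $3h\le x/8$, \eqref{qQ} and \eqref{red} give
\begin{equation}\label{jump}
\P_0(|A_t|\ge h)\ge c\,\big(1\wedge tQ(x)\big).
\end{equation}

\emph{Step 3. The Gaussian term.} Let $k=x^2/(t\,v(x))$. We show that
\begin{equation}\label{gauss}
\P_0(|A_t|\ge h)\ge c\,e^{-k}.
\end{equation}
Lemma \ref{elem}(iii) with $r=t$, together with Lemma \ref{elem}(iv), gives $t\,v(x)\le\eta^2+2\eta x$. Thus $k\ge2$. Now put
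$$r=\sup\{r'\le\rho(x):B(r')\le2x/k\}.$$

Suppose first that $U(r)<v(x)/2$. Then $r<\rho(x)$, so $B(r)=2x/k$. Lemma \ref{elem}(iii) gives $v(x)/2\le2x^2/r$, that is, $t/r\ge1/(4k)$. By Lemma \ref{elem}(ii),
$$tQ(x)\ge\frac{e^{-k/2}}{4k}\ge\frac{e^{-k}}4,$$
and \eqref{gauss} follows from \eqref{jump}.

Suppose now that $U(r)\ge v(x)/2$. We use the classical division into blocks, as in \cite[Section 8.1]{LT}. By \eqref{kac}, one of the sets $J=(0,r]$, $J=[-r,0)$ satisfies $n(\zeta_J^2)\ge U(r)/2\ge v(x)/4$. Let $N\le k$ be a positive integer, and put $\xi=Z_{u/N}(\1_J)$ and $\varsigma^2=\E\xi^2$. Then
$$\varsigma^2\ge\frac{x^2}{8kN}\ge\frac{x^2}{8k^2},\qquad\text{hence}\qquad(8B(r))^2\le2048\,\varsigma^2 .$$
By Lemma \ref{mom},
$$\E\xi^4=3\varsigma^4+\frac uN\,n(\zeta_J^4)\le C_1\varsigma^4,\qquad C_1=3+12\cdot2048.$$
As $\xi$ is centered, H\"older's inequality gives $\E\xi^+=\frac12\E|\xi|\ge\varsigma/(2\sqrt{C_1})$. The Paley--Zygmund inequality then gives $\P(\xi\ge c_1\varsigma)\ge c_1$, with $c_1=1/(16C_1)$.

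Put $L=\log(1/c_1)\ge2$ and choose $N=\lceil k/L\rceil\le k$. The variable $Z_u(\1_J)$ is a sum of $N$ independent copies of $\xi$. With probability at least $c_1^N\ge c_1e^{-k}$, it is therefore at least $Nc_1\varsigma\ge c_1x/\sqrt{8L}$. We fix $c_2=c_1/(2\sqrt{8L})$, and \eqref{gauss} follows from \eqref{red}.

\emph{Step 4. The initial distribution.} By \eqref{jump} and \eqref{gauss}, $\P_0(|A_t|\ge h)\ge c\,(1\wedge\Phi(t,\eps))$. Let $A'$ be the functional $A$ of the path after $T_0$, and put $\pi=\P_\nu(T_0>h/4)\ge\P_\nu(T_0>x)$.

On $\{T_0\le h/4\}$ we have $|A_t|\ge|A'_t|-h/2$, by \eqref{delay}. On $\{T_0>h/4\}$ we have $|A_t|\ge h/4-|A'_{(t-T_0)^+}|$. By \eqref{transfer} and Lemma \ref{mean}, $\E_0|A_s|\le8\eta$ for $s\le t$, so $\P_0(|A_s|\ge h/8)\le1/2$. The strong Markov property now yields
$$\P_\nu(|A_t|>h/8)\ge(1-\pi)\,c\,\big(1\wedge\Phi(t,\eps)\big)+\pi/2\ge c\,\Phi_\nu(t,\eps).$$
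Since $A_t=t\mu_t(f_0)$ and $h=c_2t\eps$, this is \eqref{flow}.
\end{proof}

If $\eps\ge C_0\delta(t)$, then \eqref{TVlow} follows from \eqref{flow}, because $\gamma\le\delta$. If $\eps<C_0\delta(t)$, it follows from the next proposition. This completes the proof of Theorem \ref{main}.

\begin{prop}\label{bulk}
For every $\nu$ and $t>0$, $\ \P_\nu\big(\|\mu_t-\mu\|\ge\delta(t)/768\big)\ge1/24$.
\end{prop}

\begin{proof}
Fix $y\ne z$ and put $d=|y-z|$. Run $Y$ in the clock $\ell(y)+\ell(z)$. By (F1), the result is a Markov chain on $\{y,z\}$ which switches at rate $1/d$. Code its states by $\chi_u=\pm1$ and put
$$\Delta=\int_0^{2t}\chi_u\,du,\qquad D(y,z)=|\ell_t(y)-t|+|\ell_t(z)-t| .$$
The integral of $\chi$ up to $\ell_t(y)+\ell_t(z)$ equals $\ell_t(y)-\ell_t(z)$. Hence $|\Delta|\le2D(y,z)$.

Whatever the initial state, for $u_1<u_2<u_3<u_4$ the products $\chi_{u_1}\chi_{u_2}$ and $\chi_{u_3}\chi_{u_4}$ are independent, and $\E\chi_{u_1}\chi_{u_2}=e^{-2(u_2-u_1)/d}$. Therefore
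$$\E\Delta^2=2\int_0^{2t}(2t-u)e^{-2u/d}du\ge\frac{t\,(t\wedge d)}4,\qquad \E\Delta^4\le6\,(\E\Delta^2)^2 .$$
By the Paley--Zygmund inequality, $\Delta^2\ge\frac14\E\Delta^2$ with probability at least $1/12$. Thus
$$\P_\nu\big(D(y,z)\ge h(y,z)\big)\ge\frac1{12},\qquad\text{where }h(y,z)=\frac18\sqrt{t\,(t\wedge|y-z|)}.$$

Let $H=\iint h\,d\mu\,d\mu$ and $\Xi=\iint h\1_{\{D\ge h\}}d\mu\,d\mu$. Then $0\le\Xi\le H$ and $\E_\nu\Xi\ge H/12$, so $\P_\nu(\Xi\ge H/24)\ge1/24$. Also $\Xi\le\iint D\,d\mu\,d\mu=2t\|\mu_t-\mu\|$. Finally, for each $y$, the points $z$ on the other side of $0$ have mass $1/2$ and satisfy $|y-z|\ge|y|$. So $H\ge t\delta(t)/16$, and the result follows.
\end{proof}

Together with \eqref{transfer} and Lemma \ref{mean}, this also shows that $c\,\delta(t)\le\E_a\|\mu_t-\mu\|\le4\delta(t)$.

\section{Kac's formula and tails of hitting times}

The function $q$ is closely tied to hitting times. By (F1), $\P_\mu(T_a>x)=n((\zeta-x)^+)$, so $q$ is the density of $T_a$ under $\P_\mu$. The strong Markov property of $n$ gives, for a starting point $z$ in the original coordinates,
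\begin{equation}\label{hit}
\P_z(T_a>x)\le|\Sigma(z)|\,q(x).
\end{equation}
We now prove \eqref{qQ}, beginning with two estimates for $T^J$.

\begin{lem}\label{TJ}
Let $0<r<\infty$, $J=(0,r]$, $V_+=\int_Jy\,\mu(dy)$ and $\lambda=1/(8B(r))$. Then
$$\P_r\big(T^J>V_+/2\big)\ge1/8,\qquad \E_ye^{\lambda T^J}\le e^{2\lambda V_+}\quad(y>0).$$
\end{lem}

\begin{proof}
We have $G_J1\le G_J1(r)=V_+$. By \eqref{kac}, $\E_rT^J=V_+$ and $\E_r(T^J)^2\le2V_+^2$. The first claim follows from the Paley--Zygmund inequality.

For the second, solve $w'=-\lambda\mu'-w^2$ backwards from $w(r)=0$, that is,
$$w(y)=\lambda\,\mu((y,r])+\int_y^rw(z)^2dz .$$
By Lemma \ref{elem}(i), the first term is at most $1/(4y)$. If $w(z)\le1/(2z)$ on $(y,r]$, then $w(y)\le1/(2y)-1/(4r)$. Hence $w$ exists on all of $(0,r]$, and $0\le w(y)<1/(2y)$. For $0<y_0<r$, Fubini's theorem gives
$$\int_{y_0}^rw\le\lambda V_++\int_{y_0}^rz\,w(z)^2dz\le\lambda V_++\frac12\int_{y_0}^rw .$$
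So $\phi(y)=\exp\int_0^{y\wedge r}w$ satisfies $1\le\phi\le e^{2\lambda V_+}$. It is $C^1$ on $(0,\infty)$, and $\phi''=-\lambda\mu'\1_J\phi$ away from $r$. By It\^o's formula, $\phi(Y_s)\exp\big(\lambda\int_0^s\1_J(Y_{s'})ds'\big)$ is a positive local martingale before $T_0$. Fatou's lemma gives $\E_ye^{\lambda T^J}\le\phi(y)$.
\end{proof}

\begin{theo}\label{tail}
Under Assumption \ref{A}, for every $x>0$,
$$q(36x)\le34\,Q(x),\qquad q(x/8)\ge\tfrac12e^{-16}\,Q(x).$$
\end{theo}

\begin{proof}
\emph{1. Upper bound.} Let $r\le\rho(x)$ be finite and $J=(0,r]$. Since $V(r)\le x$, Lemma \ref{TJ} gives
$$\P_{r/2}(T^J>18x)\le e^{-2x/B(r)}.$$
Take an excursion with $r/2\le\sup e<r$ and $\zeta>36x$. It spends more than $18x$ in $J$ either after its first visit to $r/2$ or before its last visit to $r/2$. By time reversal and the strong Markov property, each possibility has measure at most $(2/r)e^{-2x/B(r)}$. We add the negative excursions and use Lemma \ref{elem}(ii) to get
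$$n\big(\zeta>36x,\ r/2\le\sup|e|<r\big)\le\frac8r\,e^{-2x/B(r)}\le8\min\Big\{\frac1r,\ r\,Q(x)^2\Big\}.$$
Fix a finite $r_0\le\rho(x)$ and sum over $r=2^{-i}r_0$, $i\ge0$. The minima form two geometric series, each with sum at most $2Q(x)$. Since $n(\sup|e|\ge r_0)=2/r_0$, we obtain $q(36x)\le32\,Q(x)+2/r_0$. Let $r_0$ increase to $\rho(x)$.

\emph{2. A high excursion.} Suppose that $r=\rho(x)$ is finite, so that $V(r)=x$. By symmetry we may assume $V_+\ge x/2$. By (F1) and Lemma \ref{TJ},
$$q(x/8)\ge q(x/4)\ge\frac1{8\rho(x)}.$$

\emph{3. A trapped excursion.} Let $r>0$ and $y=r/2$. By symmetry we may assume that $J=(y,r]$ has $\mu(J)\ge b(r)/(2r)$. Start the process at $y$, and let $\mathcal S_u$ be the time spent in $J$ until $\ell(y)$ reaches $u$. By (F1) and \eqref{kac}, applied at the point $y$, the variable $\mathcal S_u$ has mean $u\mu(J)$ and variance at most $2uy\mu(J)^2$. For $u=16y+x/(4\mu(J))$, Chebyshev's inequality gives $\P_y(\mathcal S_u>x/8)\ge1/2$.

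The variable $\ell_{T_0}(y)$ is exponential with mean $y$. It depends only on the excursions below $y$, so it is independent of $\mathcal S$. Therefore
$$\P_y(T_0>x/8)\ge\tfrac12e^{-u/y}\ge\tfrac12e^{-16}e^{-x/b(r)}.$$
By (F1), $q(x/8)\ge e^{-16}r^{-1}e^{-x/b(r)}$. Take the supremum over $r$ and average with the bound of Step 2.
\end{proof}

\section{Polynomial rates and conditions on the coefficients}

From now on $K$ denotes constants which may depend on the diffusion and on $p$, but not on $\nu$, $f$, $t$ or $\eps$. For $p>1$ consider the condition
\begin{equation}\tag{$H_p$}
\sup_{r>0}\ r^{p-1}\,\bar\mu(r)^p<\infty .
\end{equation}
In the original coordinates, it says that $S(z)^{p-1}\big(\int_z^\infty m\big)^p$ stays bounded as $z\to+\infty$, and similarly at $-\infty$.

\begin{lem}\label{poly}
Suppose $(H_p)$ holds. Then $Q(x)\le Kx^{-p}$ for all $x>0$. Moreover:
\begin{enumerate}
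\item if $p<2$, then $v(x)\le Kx^{2-p}$ and $\delta(t)\le Kt^{1/p-1}$;
\item if $p>2$, then $U(\infty)<\infty$ and $\delta(t)\le Kt^{-1/2}$;
\item if $p=2$, then $v(x)+t\gamma(t)^2\le K\log t$ for $t\ge2$ and $x\le t$.
\end{enumerate}
In all cases $v(x)\le U(\infty)$ and $t\gamma(t)^2\le U(\infty)$.
\end{lem}

\begin{proof}
We have $V(r)\le\int_0^r\bar\mu\le Kr^{1/p}$ and $b(r)\le r\bar\mu(r/2)\le Kr^{1/p}$. Together with $e^{-z}\le Kz^{-p}$, these give the bound on $Q$. The other bounds follow from $U(r)\le\int_0^r\bar\mu^2$, from $\delta(t)=\int_0^t\bar\mu(y)(4ty)^{-1/2}dy$, and from Lemma \ref{elem}(iii), used with $r=x^p$ if $p<2$ and with $r=t^2$ if $p=2$.
\end{proof}

\begin{theo}\label{equiv}
Grant Assumption \ref{A} and let $p>1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(H_p)$ holds.
\item[(b)] For every $z$, $\ \P_z(T_a>x)=O(x^{-p})$ as $x\to\infty$.
\item[(c)] For every $\eps>0$, $\ \P_a(\|\mu_t-\mu\|>\eps)=O(t^{1-p})$ as $t\to\infty$.
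\item[(d)] For every $\eps>0$, $\ \P_a(|\mu_t(f_0)|>\eps)=O(t^{1-p})$ as $t\to\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
Assume (a). Then (b) follows from \eqref{hit}, Theorem \ref{tail} and Lemma \ref{poly}. Since $(H_p)$ implies $(H_{p'})$ for $1<p'<p$, we have $v(x)\le Kx^{2-p'}$ for some $p'\in(1,2)$. For fixed $\eps$, the first term of $\Phi(t,\eps)$ thus decays faster than any power of $t$. As $\delta(t)\to0$, \eqref{TVup} gives (c). Clearly (c) implies (d).

It remains to derive (a) from (b) and from (d). It suffices to show that $V(r)=O(r^{1/p})$ as $r\to\infty$, because
$$\bar\mu(r)\le\sum_{i\ge0}\frac{V(2^{i+1}r)}{2^ir}.$$
Assume (d). Taking $\eps=1$ in \eqref{flow}, we get $1/\rho(t)\le Q(t)\le Kt^{-p}$ for large $t$, which is the required bound on $V$. Assume (b), and let $r\ge1$. Starting from $\pm1$, the process $Y$ reaches $\pm r$ before $0$ with probability $1/r$. By Lemma \ref{TJ}, for one of the two signs,
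\begin{equation}\label{hitlow}
\P_{\pm1}\big(T_0>V(r)/4\big)\ge\frac1{8r}.
\end{equation}
Hence $V(r)^p\le Kr$.
\end{proof}

\begin{cor}\label{corpoly}
Grant Assumption \ref{A} and $(H_p)$. For $t\ge2$ and $0<\eps\le1$ put
$$\Theta=\frac1{t^{p-1}\eps^p}+\P_\nu\Big(T_a>\frac{t\eps}{157}\Big)+
\begin{cases}0&\text{if }p<2,\\ e^{-t\eps^2/K}&\text{if }p\ge2\text{ and }U(\infty)<\infty,\\ e^{-t\eps^2/(K\log t)}&\text{if }p=2\text{ and }U(\infty)=\infty.\end{cases}$$
If $K$ is large enough, then for every $\nu$:
\begin{enumerate}
\item $\P_\nu(|\mu_t(f)-\mu(f)|>\eps)\le K\Theta$ whenever $\|f\|_\infty\le1$;
\item $\P_\nu(\|\mu_t-\mu\|>\eps)\le K\Theta$ if $p\ne2$;
\item $\P_\nu(\sup_{f\in\mathcal F_R}|\mu_t(f)-\mu(f)|>\eps)\le K\Theta$, with $K$ depending also on $R$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorems \ref{main} and \ref{compact} at level $\eps/157$, and use Lemma \ref{poly}. If $\eps/157$ is below the relevant threshold $\gamma(t)$ or $\delta(t)$, the same lemma shows that $K\Theta\ge1$. For $p<2$, use in addition
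$$e^{-t\eps^2/v(t\eps)}\le\frac{v(t\eps)}{t\eps^2},\qquad e^{-t\eps^2/R}\le K(t\eps^2)^{-p/2}\le Kt^{1-p}\eps^{-p}.\qedhere$$
\end{proof}

\begin{rem}
This corollary contains the two deviation theorems of \cite{LLL}. Under their hypotheses, $\E_zT_y^p<\infty$ for all $y,z$ by \cite[Theorem 4.5]{LLL}. So (b) holds, and hence $(H_p)$. For $p=2$, \eqref{kac} also gives $U(\infty)<\infty$. Their hypotheses further imply $\E_\nu T_a^{p/2}<\infty$. Each term of $\Theta$ is then bounded by a multiple of $\eps^{-p}t^{-\alpha/2}$, as in \eqref{old}. Item 3 extends \cite[Theorem 3.5]{LLL} to non-integer $p$ and unbounded $f$, with the supremum over $f$ inside the probability.
\end{rem}

\begin{ex}
Let $\sigma=1$ and $\beta(z)=-\vartheta z/(1+z^2)$ with $\vartheta>1/2$, and put $p=\vartheta+1/2$. Then $a=0$, and $|\Sigma(z)|$ is of order $|z|^{2p}$ at infinity. For $r\ge1$, $V(r)$ is of order $r^{1/p}$ and $\bar\mu(r)$ is of order $r^{1/p-1}$. So $(H_p)$ holds, although by \eqref{hitlow} hitting times of $0$ fail to have a moment of order $p$. Also $Q(x)$ is of order $x^{-p}$ for $x\ge1$. If $p>2$, then for $Kt^{-1/2}\le\eps\le1/K$,
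$$\frac1K\Big(\frac1{t^{p-1}\eps^p}+e^{-Kt\eps^2}\Big)\le\P_0\big(|\mu_t(f_0)|>\eps\big)\le\P_0\big(\|\mu_t-\mu\|>\eps\big)\le K\Big(\frac1{t^{p-1}\eps^p}+e^{-t\eps^2/K}\Big).$$
\end{ex}

We close with a condition on the coefficients. It is the one used in \cite[Corollary 5.9]{LLL}, where only exponents strictly smaller than the one below are reached.

\begin{cor}
Grant Assumption \ref{A}. Suppose that for large $|z|$,
$$|\sigma(z)|\ge\sigma_0|z|^\theta,\qquad-\frac{z\beta(z)}{\sigma^2(z)}\ge r_0,$$
where $\sigma_0,r_0>0$, $\theta<1$ and $2r_0+2\theta>1$. Then $(H_p)$, and hence Corollary \ref{corpoly}, holds with
$$p=\frac{2r_0+1}{2(1-\theta)}.$$
\end{cor}

\begin{proof}
For $z'\ge z$ with $z$ large, we have $s(z')/s(z)\ge(z'/z)^{2r_0}$. It follows that
$$s(z)\int_z^\infty m\le Kz^{1-2\theta},\qquad K^{-1}z^{2r_0+1}\le\Sigma(z)\le Kz\,s(z).$$
Therefore $\Sigma(z)\,\mu((z,\infty))\le Kz^{2-2\theta}\le K\Sigma(z)^{1/p}$. The same argument applies at $-\infty$.
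\end{proof}

\end{document}
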